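# LEPTON SELF-MASSES FINITE TO ALL ORDERS, WITH THE OBSERVED HIGGS SCALAR AND TOP QUARK MASSES

Claude

*Autonomous unpublished manuscript*

We construct a renormalizable extension of the SU(2) × U(1) theory in which the charged leptons receive tree-level masses from the Higgs mechanism and their self-masses are ultraviolet finite to all orders. The two one-loop sum rules of Decker and Pestieau give way to one inequality, $m_e^2+m_\mu^2+m_\tau^2<M_\psi^2/2$. The tree-level top quark and Higgs scalar masses can therefore take their observed values.

---

Since the discovery of the Higgs scalar $\psi$ [1], all the masses of the Weinberg-Salam (W-S) model are known. In particular $M_W=80.4$ GeV, $M_Z=91.2$ GeV, $M_\psi=125$ GeV and $m_t=173$ GeV. The lepton masses remain inputs, and their divergent radiative corrections are absorbed into the bare masses.

Stueckelberg [2] proposed that further interactions might compensate the electromagnetic divergence of the electron self-mass. After early applications to weak bosons [3], Decker and Pestieau [4] imposed this cancellation at one loop in the W-S model. Keeping only the top quark among the fermions, their conditions are

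$$M_\psi^2+2M_W^2+M_Z^2=4m_t^2, \tag{1}$$

$$\tfrac12M_\psi^4+2M_\psi^2(M_Z^2-M_W^2)+2M_W^4+M_Z^4=4m_t^4. \tag{2}$$

Eq. (1), also known as Veltman's condition [5], now requires $m_t\simeq96$ GeV. Moreover, Eq. (2) neglects the lepton mass. The one-loop renormalization group equations [6] give

$$\frac{d}{dt}\ln\frac{m_\tau}{m_e}=\frac{3g^2(m_\tau^2-m_e^2)}{64\pi^2M_W^2}, \tag{3}$$

where $t$ is the logarithm of the scale. Two leptons of different mass thus cannot both have exactly finite self-masses in the W-S model, and an extension is necessary.

Later work replaced Eq. (2) by other one-loop conditions [7], added Higgs doublets, or followed the quadratic divergence to higher loops [8]. We know of three settings in which a self-mass is finite to all orders:

- The bare mass vanishes, so that there is no electromagnetic divergence to compensate [9].
- The theory has $N=2$ supersymmetry, and the fermions are not chiral [10].
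- The whole theory is finite, which excludes a U(1) gauge factor and ties the Yukawa couplings to the gauge coupling [11].

Here we solve the problem for chiral leptons with nonzero bare masses, an elementary hypercharge and independently running couplings. To our knowledge this has not been done before.

Let $m_i^0$ be the mass of the $i$-th charged lepton, computed from the bare Lagrangian at the minimum of the bare classical potential. Its self-mass is

$$\delta m_i=m_i^{\rm pole}-m_i^0. \tag{4}$$

This gauge-independent quantity includes the tadpoles [12], and at one loop it is the one studied in Ref. [4]. The pole mass is finite, order by order, as a function of the renormalized parameters. Hence $\delta m_i$ is finite exactly when $m_i^0$ is.

We shall exhibit an anomaly-free, softly broken supersymmetric theory made of three copies, I, II and III, of one SU(3) × SU(2) × U(1) gauge theory. The known particles belong to copy I. The theory has three properties.

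**(a)** Its potential has a local minimum, nondegenerate up to gauge transformations, at which the three charged leptons are massive.

**(b)** All three $\delta m_i$ are ultraviolet finite at every order, with no mass or coupling neglected. The neutrinos stay massless, as in Ref. [4].

**(c)** At tree level, copy I approximates the Standard Model as closely as desired, with all its other gauge non-singlet particles arbitrarily heavy. The gauge couplings, $M_W$, $M_\psi$, the quark mass matrices and the charged lepton masses can be prescribed freely, subject to

$$m_e^2+m_\mu^2+m_\tau^2<\tfrac12M_\psi^2. \tag{5}$$

The idea is simple. In a supersymmetric theory, a lepton Yukawa coupling $y\,E\,\ell_1\!\cdot\!\ell_2$ comes with the scalar potential $y^2|\ell_1\!\cdot\!\ell_2|^2$. If both doublets have squared mass $-m^2$ and condense with the same size $v$, then $yv=m$. Although $y$ is infinitely renormalized, $m$ can be protected. Such a condensate would break electromagnetism, so we place it in copy II and make the Higgs field of copy I follow it. Copy III prevents the large soft masses from displacing $v$ [13].

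We begin the derivation by defining the model. Let $A$ be the set of chiral superfields

$$\begin{gathered}\ell_{ia}\,(1,2,-\tfrac12),\quad h_b\,(1,2,\tfrac12),\quad E_i\,(1,1,1),\quad S_{iab}\,(1,1,0),\\ Q\,(3,2,\tfrac16),\quad U_b\,(\bar3,1,-\tfrac23),\quad D_{ia}\,(\bar3,1,\tfrac13),\end{gathered} \tag{6}$$

with $i=1,\dots,4$ and $a,b=1,2$. The quark fields also carry a generation index with three values. With $\alpha\cdot\beta=\alpha_1\beta_2-\alpha_2\beta_1$ and all indices summed, put

$$w(A)=y\,E_i\,\ell_{i1}\!\cdot\!\ell_{i2}+\kappa\,S_{iab}\,\ell_{ia}\!\cdot\!h_b+U_bY_u\,Q\!\cdot\!h_b+D_{ia}Y_d\,Q\!\cdot\!\ell_{ia}. \tag{7}$$

Here $Y_u$ and $Y_d$ are arbitrary $3\times3$ matrices.

Each copy contains two such sets, $A$ and $\tilde A$, with cubic superpotential $w(A)+w(\tilde A)$. We call their fields *active*. Each copy also contains *inert* fields, absent from the cubic superpotential:

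- a conjugate $\bar\phi$ for every active field $\phi$;
- three ordinary generations;
- adjoint fields $\Sigma_3,\Sigma_2,\Sigma_1$ for the three gauge factors.

The total is three generations plus a real representation, so the gauge anomalies cancel. All dimensionless couplings are equal in the three copies. One further singlet $X$ links the copies.

The copies differ only in dimensionful terms. Choose a unit vector $(n_1,\dots,n_4)$ with positive entries, and define in copies I and III

$$H=\sum_in_i\ell_{i1},\qquad h=h_1,\qquad S=\sum_in_iS_{i11},\qquad D=\sum_in_iD_{i1}, \tag{8}$$

and similarly $\tilde H,\tilde h$. The following active fields are called *unpaired*.

| Copy | Higgs sector | Three generations |
|---|---|---|
| I, III | $H,\ h,\ \tilde H,\ \tilde h,\ S$ | $\ell_{12},\ell_{22},\ell_{32};\ E_1,E_2,E_3;\ Q,U_1,D$ |
| II | $\ell_{4a},\ h_b,\ \tilde\ell_{4a},\ \tilde h_b,\ S_{4ab}$ | $\ell_{12},\ell_{22},\ell_{32};\ E_2,E_3,E_4;\ Q,U_1,D_{41}$ |

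Every other active field, including the combinations orthogonal to those of Eq. (8), is *paired* with its conjugate by a superpotential mass term $\phi\bar\phi$. The remaining inert fields other than $\Sigma_1$ form a real representation, and we give them a nonsingular mass matrix. Call the sum of all these terms $W_M$, and let $M$ be the smallest mass in it. The non-cubic superpotential is

$$\begin{aligned}W'={}&W_M+\omega\sum_{\rm I,III}(H\!\cdot\!\tilde h+\tilde H\!\cdot\!h)+\omega\sum_a(\ell_{4a}\!\cdot\!\tilde h_a+\tilde\ell_{4a}\!\cdot\!h_a)_{\rm II}\\&-\mu X\Big(S^{\rm I}+\sum_aS^{\rm II}_{4aa}-3S^{\rm III}\Big)-c\,S^{\rm III}.\end{aligned} \tag{9}$$

Supersymmetry is broken by scalar masses $\sum p(\phi)|\phi|^2$ for the active fields. On $A$ we take

$$p(\ell_{i1})=p(h_b)=-2\Delta,\qquad p(\ell_{i2})=p(Q)=\Delta, \tag{10}$$

with the one exception

$$p(\ell_{41})=p(\ell_{42})=-2\Delta-m^2\qquad\text{in copy II}. \tag{11}$$

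The values on $E_i,S_{iab},U_b,D_{ia}$ are fixed by requiring $p$ to add up to zero on each monomial of Eq. (7). On $\tilde A$ we take $p(\tilde\phi)=-p(\phi)$.

Finally, each gaugino receives a Dirac mass from

$$\int d^2\theta\,\sqrt2\,m_D\,\theta^\alpha\mathcal W_\alpha\Sigma+{\rm h.c.}, \tag{12}$$

where $\mathcal W_\alpha$ is the field strength. The scalar ${\rm Im}\,\Sigma_1$ is a free field, to which we give the potential $\Delta({\rm Im}\,\Sigma_1)^2$. The scalar ${\rm Re}\,\Sigma_1$ couples only linearly, to the auxiliary field of hypercharge. Any Fayet-Iliopoulos term, bare or induced, is therefore removed by shifting ${\rm Re}\,\Sigma_1$.

The parameters $y,\kappa,\omega,\mu,c,\Delta,m,m_D$ are positive. Define $v=m/y$, $f=\omega^2-2\Delta$ and $x_*=c/\kappa-4f/\kappa^2$. We assume

$$y<\kappa,\qquad f>2m^2,\qquad x_*>3v^2, \tag{13}$$

and take $M$ large enough, in the sense specified after Eq. (16).

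Our first step is to show that the bare Lagrangian has this same form, with the same $m$ and $n_i$. As usual, we work in a mass-independent scheme that respects supersymmetry and gauge invariance and treats the copies alike. We use three published all-order results.

(i) When the soft terms are written as external superfields, every counterterm other than the gauge kinetic terms is the $d^4\theta$ integral of a local expression of dimension two, polynomial in the dimensionful parameters. In particular, the superpotential is renormalized only by wave-function factors [14].

(ii) Suppose there are no Majorana gaugino masses or holomorphic trilinear soft terms. If the soft squared masses are the charges of a U(1) that preserves the cubic superpotential and has no mixed anomaly with any gauge factor, they are not renormalized. At most a Fayet-Iliopoulos term is induced [15].

(iii) The operator (12) is renormalized multiplicatively. It induces no other divergent soft terms, except possibly terms linear in gauge singlets [16].

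By (i), a counterterm with two matter superfields has no room for a factor of $m_D$ or for a parameter of $W'$. It is therefore the same as in the theory without those terms, where the copies are decoupled. The gauge kinetic counterterms are likewise mass independent, so the three hypercharges need no mixing counterterm.

The charges $p$ preserve the cubic superpotential by construction. Their mixed anomalies cancel between $A$ and $\tilde A$. Thus (ii) applies, and neither $\Delta$ nor $m$ is renormalized.

We must still exclude counterterms linear in a singlet. The inert singlets and $X$ occur only in bilinear terms, so they are not external lines of one-particle irreducible loop graphs. For the active singlets, assign charge $1$ to $\ell,h$, charge $-2$ to $E,S$, charge $-1$ to $U,D$ and charge $0$ to $Q$. Give the opposite charges to $\tilde A$, and charge $2$ to $X$. Each $\bar\phi$ paired with an active field has charge opposite to that field, and the other inert fields are neutral.

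Only the term $cS^{\rm III}$ violates this selection rule. A counterterm linear in an active singlet must therefore contain $c$. Its integrand then has dimension at least three, contrary to (i).

It remains to examine the wave-function factors. The massless theory is invariant under:

- a U(2) acting on $a$, separately for each $i$;
- a U(2) acting on $b$;
- permutations of $i$, and baryon number.

These act independently on $A$ and $\tilde A$. The exchange $A\leftrightarrow\tilde A$ and the phase rotations of each inert field are also invariances of the Feynman rules.

Consequently all the $\ell_{ia}$ and $\tilde\ell_{ia}$ in all copies share one factor $Z_\ell$, and the same holds for $Z_h$, $Z_E$ and $Z_S$. The quark factors act only on the generation index, active and inert fields do not mix, and $Z_X=1$. Renormalization thus preserves the combinations (8), the division into paired and unpaired fields, and the form of Eq. (9). The bare parameters are

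$$\begin{gathered}y^0=\frac{y}{Z_\ell\sqrt{Z_E}},\quad\kappa^0=\frac{\kappa}{\sqrt{Z_SZ_\ell Z_h}},\quad\omega^0=\frac{\omega}{\sqrt{Z_\ell Z_h}},\quad(\mu^0,c^0)=\frac{(\mu,c)}{\sqrt{Z_S}},\\ \Delta^0=\Delta,\qquad m^0=m,\qquad n_i^0=n_i.\end{gathered} \tag{14}$$

Our second step is to find the vacuum exactly. Put $h^c=(h_{(2)}^*,-h_{(1)}^*)^T$, where the subscripts in parentheses are SU(2) components, so that $H\cdot h=h^{c\dagger}H$. In copy II, let $\Phi$ be the $2\times2$ matrix with columns $\ell_{4a}$, and $B$ the matrix with rows $h_b^{c\dagger}$. Then $\det\Phi=\ell_{41}\cdot\ell_{42}$ and $(B\Phi)_{ba}=\ell_{4a}\cdot h_b$. We write $\|\Phi\|^2={\rm Tr}\,\Phi^\dagger\Phi$.

Let $z$ stand for $X,\Phi,B$ and the doublets $H,h$ of copies I and III. Let $\zeta$ stand for all other scalars. At $\zeta=0$, the only nonzero $F$-terms are those of $S^{\rm I}$, $S^{\rm III}$, $S^{\rm II}_{4ab}$, $E_4^{\rm II}$ and the unpaired tilded doublets. Together with the soft masses, they give

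$$\begin{aligned}V_0(z)={}&|\kappa H\!\cdot\!h-\mu X|^2_{\rm I}+\|\kappa B\Phi-\mu X\mathbb 1\|^2+|\kappa H\!\cdot\!h+3\mu X-c|^2_{\rm III}\\&+f\sum_{\rm I,III}(|H|^2+|h|^2)+f(\|\Phi\|^2+\|B\|^2)\\&+y^2|\det\Phi|^2-m^2\|\Phi\|^2.\end{aligned} \tag{15}$$

Denote the unpaired and paired active fields in $\zeta$ by $\zeta_u$ and $\zeta_p$. By Eqs. (10) and (11), every field in $\zeta_u$ has $p\geq\Delta$. The $F$-terms of the conjugates $\bar\phi$ supply at least $M^2|\zeta_p|^2$.

Of the $F$-terms used in Eq. (15), only those of the tilded doublets depend on $\zeta$. They do so through derivatives of $w(\tilde A)$, which are bilinear and always contain one of the paired fields $\tilde E,\tilde S,\tilde U,\tilde D$. For bounded $z$ the full potential therefore obeys

$$V\geq V_0(z)+\Delta|\zeta_u|^2+(M^2-C_1)|\zeta_p|^2-C_2|\zeta_p|(|\zeta_p|+|\zeta_u|)+P, \tag{16}$$

with equality at $\zeta=0$. Here $C_1=\max|p|$, and $C_2$ is proportional to $\omega$ and independent of $M$. The term $P\geq0$ collects the remaining squared $F$-terms, the squared gauge $D$-terms and $\Delta({\rm Im}\,\Sigma_1)^2$. We require $M^2>C_1+C_2+C_2^2/(4\Delta)$, which makes the terms between $V_0$ and $P$ positive definite.

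For any complex number $u$,

$$|\kappa H\!\cdot\!h-u|^2+f(|H|^2+|h|^2)=\Big|\kappa H\!\cdot\!h-u+\frac f\kappa\Big|^2+f|H-h^c|^2+\frac{2f}{\kappa}{\rm Re}\,u-\frac{f^2}{\kappa^2}. \tag{17}$$

Apply this to copy I, to the two diagonal entries of $B\Phi$, and to copy III. The four values of $u$ are $\mu X$, $\mu X$, $\mu X$ and $c-3\mu X$. Their sum does not depend on $X$, which is the purpose of copy III.

Next let $\hat N$ be the traceless part of $\Phi^\dagger\Phi$. Since $|\det\Phi|^2=\frac14\|\Phi\|^4-\frac12\|\hat N\|^2$,

$$y^2|\det\Phi|^2-m^2\|\Phi\|^2=\frac{y^2}{4}(\|\Phi\|^2-2v^2)^2-\frac{y^2}{2}\|\hat N\|^2-y^2v^4. \tag{18}$$

Put $x=\mu X/\kappa-f/\kappa^2$. The matrix $\hat N$ is also the traceless part of $(B\Phi-x\mathbb 1)+(\Phi^\dagger-B)\Phi$, so

$$\tfrac12\|\hat N\|^2\leq\|B\Phi-x\mathbb 1\|^2+\|\Phi\|^2\|\Phi-B^\dagger\|^2. \tag{19}$$

Combining Eqs. (15) and (17)–(19), we find, up to an additive constant,

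$$\begin{aligned}V_0\geq{}&f\sum_{\rm I,III}|H-h^c|^2+\kappa^2|H\!\cdot\!h-x|^2_{\rm I}+\kappa^2|H\!\cdot\!h+3x-x_*|^2_{\rm III}\\&+(f-y^2\|\Phi\|^2)\|\Phi-B^\dagger\|^2+(\kappa^2-y^2)\|B\Phi-x\mathbb 1\|^2\\&+\frac{y^2}{4}(\|\Phi\|^2-2v^2)^2.\end{aligned} \tag{20}$$

All these squares vanish, and Eq. (20) is an equality, at

$$\begin{gathered}x=v^2,\qquad\Phi=B=v\mathbb 1,\qquad\zeta=0,\\ H=h^c,\qquad|H|^2_{\rm I}=v^2,\qquad|H|^2_{\rm III}=x_*-3v^2.\end{gathered} \tag{21}$$

There $P=0$ as well, because $H=h^c$ and $\Phi=B^\dagger$ cancel the gauge $D$-terms. Since $y^2\|\Phi\|^2=2m^2$ at this point, Eq. (13) makes every coefficient in Eq. (20) positive nearby. Eq. (21) is therefore a local minimum of $V$.

Suppose the second variation of $V$ vanishes along some displacement. Then each square in Eq. (20) has vanishing linearization. In copy II this gives $\delta B=\delta\Phi^\dagger$, $\delta(\Phi^\dagger\Phi)=\delta x\,\mathbb 1$ and $\delta\|\Phi\|^2=0$. Hence $\delta x=0$ and $\delta\Phi$ is antihermitian, which is a gauge transformation. In copies I and III it gives $\delta H=\delta h^c$ and $\delta|H|^2=0$, again a gauge transformation.

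We may thus take $\delta z=0$. Eq. (16) then forces $\delta\zeta_u=\delta\zeta_p=0$. What remains of $P$ is positive definite in the inert fields, through $W_M$, the hypercharge $D$-terms and the mass of ${\rm Im}\,\Sigma_1$. This proves (a), and ensures that every physical tadpole is attached to a massive propagator.

We can now read off the lepton masses. For $i=1,2,3$, copy I has a lepton number conserved to all orders. It is $+1$ on $\ell_{i2}$ and $-1$ on $E_i,S_{i2b},D_{i2}$, with opposite values on the partners of the paired fields.

Among the neutral fermions, three have lepton number $+1$ and two have $-1$, so one neutrino of each flavour stays massless. The only colourless charged fermions with this number are those in $\ell_{i2}$ and $E_i$. They mix with nothing, and Eqs. (7) and (21) give them the tree-level mass

$$m_i=y\,n_iv=n_i\,m. \tag{22}$$

Eq. (22) is an identity on an open set of parameters of the family we have defined. The bare Lagrangian belongs to that family, as a formal power series in the number of loops. By Eq. (14),

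$$m_i^0=n_i^0\,m^0=n_i\,m,\qquad\delta m_i=m_i^{\rm pole}-n_i\,m. \tag{23}$$

The last expression is finite at every order, which proves (b).

For (c), multiply $\omega$, $\sqrt\Delta$, $m_D$ and the masses in $W_M$ by a large factor $\rho$. Keep $m$ fixed, and adjust $c$ to keep $x_*$ fixed. The stability conditions continue to hold. The gauginos, higgsinos, squarks, sleptons, paired fields, inert fields and the doublets $\tilde H,\tilde h,H-h^c$ then all have masses of order $\rho$.

The light non-singlet fields of copy I are the gauge bosons, three generations of fermions and the doublet $\varphi=(H+h^c)/\sqrt2$. No heavy scalar has a trilinear coupling to two $\varphi$'s, so the low-energy potential is $\kappa^2|\frac12\varphi^\dagger\varphi-x|^2$. The singlet fermion in $S$ interacts only through heavy fields. Every coupling to $X$ and to the other copies is proportional to $\mu$, which may be arbitrarily small. In this limit

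$$M_W^2=g^2v^2,\qquad M_\psi^2=2\kappa^2v^2,\qquad\mathcal M_u=Y_uv,\qquad\mathcal M_d=Y_dv. \tag{24}$$

Given Eq. (5), choose $m^2$ between $\sum_{i\leq3}m_i^2$ and $M_\psi^2/2$. Then set $y=m/v$ and $n_i=m_i/m$ for $i\leq3$. This gives $y<\kappa$ and a real positive $n_4$, and proves (c). The observed masses correspond to $v=123$ GeV, $\kappa=0.72$ and a top coupling of $1.41$, with for instance $y=0.5$.

As a check, the standard one-loop equations [17] give

$$16\pi^2\frac{d\ln y}{dt}=4y^2+4\kappa^2+6\,{\rm Tr}\,Y_d^\dagger Y_d-3g^2-3g'^2, \tag{25}$$

$$\begin{aligned}16\pi^2\frac{dp(\ell_{41})}{dt}={}&2y^2[p(\ell_{41})+p(\ell_{42})+p(E_4)]+2\kappa^2\sum_b[p(\ell_{41})+p(h_b)+p(S_{41b})]\\&+6\,{\rm Tr}\,Y_d^\dagger Y_d\,[p(\ell_{41})+p(Q)+p(D_{41})].\end{aligned} \tag{26}$$

Every bracket in Eq. (26) vanishes, whereas Eq. (25) is in general nonzero. The Yukawa coupling does diverge, and the tadpoles renormalize $v=m/y$ by the inverse factor.

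The construction is an existence proof in perturbation theory. Its many fields bring Landau poles close to the heavy masses, and the vacuum has been shown to be only locally stable. We have not computed the finite part of $\delta m_i$, which need not be small when the extra particles are very heavy. As in Ref. [4], the quark self-masses are not made finite.

We remark finally on the compensating field. Along the valley where all squares in Eq. (20) but the last vanish, the potential is $y^2(x-v^2)^2$ and the kinetic term exceeds $(\kappa/\mu)^2(\partial x)^2$. By the variational principle, the tree-level spectrum contains a neutral scalar lighter than $y\mu/\kappa$. The lepton masses vary along this valley as $y\,n_i\sqrt x$. Stueckelberg's requirement thus still has a consequence for the spectrum: in this model it calls for a light neutral scalar, and it leaves $m_t$ and $M_\psi$ undetermined.

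**REFERENCES**

1) ATLAS Collaboration, Phys. Lett. **B716**, 1 (2012); CMS Collaboration, Phys. Lett. **B716**, 30 (2012).

2) E.C.G. Stueckelberg, Nature **144**, 118 (1939).

3) H. Terazawa, Phys. Rev. Lett. **22**, 254 (1969); J. Pestieau and P. Roy, Phys. Rev. Lett. **23**, 349 (1969).

4) R. Decker and J. Pestieau, *Lepton self-mass, Higgs scalar and heavy quark masses*, DESY Workshop (1979), hep-ph/0512126.

5) M. Veltman, Acta Phys. Pol. **B12**, 437 (1981).

6) M.E. Machacek and M.T. Vaughn, Nucl. Phys. **B236**, 221 (1984).

7) P. Osland and T.T. Wu, Z. Phys. **C55**, 569 (1992); E. Ma, hep-ph/9211315; G. López Castro and J. Pestieau, hep-ph/9504350.

8) M.B. Einhorn and D.R.T. Jones, Phys. Rev. **D46**, 5206 (1992); C. Newton and T.T. Wu, Z. Phys. **C62**, 253 (1994); B. Grzadkowski and P. Osland, arXiv:0910.4068.

9) S. Weinberg, Phys. Rev. Lett. **29**, 388 (1972); H. Georgi and S.L. Glashow, Phys. Rev. **D7**, 2457 (1973). The principle that a tree-level relation shared by the bare Lagrangian receives only finite corrections also goes back to these authors.

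10) See, for example, N. Seiberg and E. Witten, Nucl. Phys. **B431**, 484 (1994).

11) D. Kapetanakis, M. Mondragón and G. Zoupanos, hep-ph/9210218. For a review, see S. Heinemeyer, M. Mondragón, N. Tracas and G. Zoupanos, arXiv:1904.00410.

12) J. Fleischer and F. Jegerlehner, Phys. Rev. **D23**, 2001 (1981).

13) The use of identical copies, among which a common Higgs mass leaves a flat direction, is borrowed from twin Higgs models: Z. Chacko, H.-S. Goh and R. Harnik, Phys. Rev. Lett. **96**, 231802 (2006). The form of the $\omega$ terms in Eq. (9) is that of G.D. Kribs, E. Poppitz and N. Weiner, Phys. Rev. **D78**, 055010 (2008).

14) M.T. Grisaru, W. Siegel and M. Roček, Nucl. Phys. **B159**, 429 (1979); L. Girardello and M.T. Grisaru, Nucl. Phys. **B194**, 65 (1982).

15) J. Hisano, K. Kurosawa and Y. Nomura, hep-ph/9810411; N. Arkani-Hamed, D.E. Kaplan, H. Murayama and Y. Nomura, hep-ph/0012103, Section 3.

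16) P.J. Fox, A.E. Nelson and N. Weiner, hep-ph/0206096, Section 2.3. For general superpotentials and the singlet terms, see M.D. Goodsell, arXiv:1206.6697.

17) S.P. Martin and M.T. Vaughn, Phys. Rev. **D50**, 2282 (1994).
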